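\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{que}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Isom}{\operatorname{Isom}}

\title{Cross sections of finite intersection covolume and the optimal basic inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avraham-Re'em, Bj\"orklund and Cullman showed that the intersection covolume of a cross section is at least its intensity. We determine the optimal constant in this inequality for every unimodular group \(G\). For ergodic actions it is \(2^{d}\), where \(d\) is the least noncompact dimension of the internal group of a cut--and--project scheme over \(G\). This follows from a structure theorem which needs neither separation nor amenability: an ergodic cross section has finite intersection covolume precisely when its return times are covered by finitely many cut--and--project sets.
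\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The intersection covolume \(I_{\mu}(Y)\) of a cross section \(Y\) was introduced by Avraham-Re'em, Bj\"orklund and Cullman~\cite{ABC1}, building on the intersection spaces of Bj\"orklund, Hartnick and Karasik~\cite{BHK}. The main theorem of~\cite{ABC1} is the \emph{basic inequality} \(I_{\mu}(Y)\geq\iota_{\mu}(Y)\), where \(\iota_{\mu}(Y)\) is the intensity, with equality only for cross sections that come from lattices. That paper also asks how large the ratio of the two sides must be when the group has no lattice. The best answer we know of is in~\cite{ABC2}: the ratio is at least \(2\) for ergodic actions of a class of totally disconnected abelian groups, provided that the return times are uniformly discrete.

\smallskip

Here we find the optimal constant for every locally compact second countable (lcsc) unimodular group, and for each of its ergodic actions, with no assumption on the return times. We do so by proving a converse to the theorem of~\cite{ABC1} that cut--and--project spaces have finite intersection covolume. The converse produces a locally compact group in which \(I_{\mu}(Y)\) is computed from Haar measures of product sets. The Brunn--Minkowski inequality of Jing, Tran and Zhang~\cite{JTZ,JT} then applies.

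\subsection{Cross sections and cut--and--project schemes}

Let \(G\) be an lcsc unimodular group and \((X,\mu)\) a probability preserving \(G\)-space. A Borel set \(Y\subseteq X\) is a {\bf cross section} if the set of return times
\[Y_{x}:=\{g\in G:g.x\in Y\}\]
is nonempty and locally finite for all \(x\) in an invariant conull set. The {\bf intensity} \(\iota_{\mu}(Y)\) is the expected number of points of \(Y_{x}\) per unit volume. When it is finite, \((X,\mu,Y)\) is a {\bf transverse \(G\)-space}. A \(G\)-factor \(\phi:(X,\mu)\to(X',\mu')\) is a {\bf transverse \(G\)-factor} onto \((X',\mu',Y')\) if \(Y_{x}=Y'_{\phi(x)}\) almost everywhere.

The intersection covolumes \(I^{r}_{\mu}(Y)\) are recalled in Section~\ref{sct:prelim}. The {\bf intersection covolume} \(I_{\mu}(Y):=I^{2}_{\mu}(Y)\) equals the intensity of \(Y_{x'}^{-1}Y_{x}\) for independent \(x,x'\) (Proposition~\ref{prop:product}). Thus \(I_{\mu}(Y)/\iota_{\mu}(Y)\) is a doubling constant.

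\smallskip

A {\bf cut--and--project scheme} \((G,H;\Gamma)\) consists of an lcsc group \(H\) and a lattice \(\Gamma<G\times H\) whose projection to \(G\) is injective and whose projection to \(H\) is dense. So \(\Gamma\) is the graph of a homomorphism \(\tau:\Gamma_{G}\to H\), for a countable subgroup \(\Gamma_{G}<G\). We always normalize the Haar measure \(m_{H}\) so that \(\Gamma\) has covolume one. For a compact subgroup \(K<H\) put
\[\Xi_{K}:=\Gamma\backslash(G\times H/K),\qquad g_{o}.\Gamma(g,hK):=\Gamma(gg_{o}^{-1},hK),\]
with its natural probability measure \(\xi\), and write \(\Xi\) when \(K\) is trivial. By a {\bf window} we mean any relatively compact Borel set \(W=WK\subseteq H\) of positive measure. It defines the cross section \(Y_{W}:=\{\Gamma(e,wK):w\in W\}\), whose return times are the {\bf cut--and--project sets}
\[P_{W}(z):=\tau^{-1}(Wh^{-1})\,g,\qquad z=\Gamma(g,hK).\]
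We call \((\Xi_{K},\xi,Y_{W})\) a {\bf cut--and--project space}.

\subsection{The optimal inequality}

The {\bf noncompact dimension} of an lcsc group \(H\) is \(n(H):=\dim(H^{0}/L)\), where \(L\) is a maximal compact subgroup of the identity component \(H^{0}\). Define
\[d(G):=\min\{n(H):(G,H;\Gamma)\text{ is a cut--and--project scheme}\},\]
with \(d(G)=\infty\) if there is no scheme. Then \(d(G)=0\) exactly when \(G\) has a lattice.

\begin{mainthm}\label{mthm:ineq}
Let \(G\) be an lcsc unimodular group.
\begin{enumerate}
\item Every ergodic transverse \(G\)-space satisfies
\[I_{\mu}(Y)\geq 2^{d(G)}\cdot\iota_{\mu}(Y).\]
If \(d(G)<\infty\), cut--and--project spaces show that the constant cannot be increased.
\item The infimum of \(I_{\mu}(Y)/\iota_{\mu}(Y)\) over all transverse \(G\)-spaces, ergodic or not, is \(1\) if \(d(G)=0\), is \(2\) if \(0<d(G)<\infty\), and is \(+\infty\) if \(d(G)=\infty\).
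\end{enumerate}
\end{mainthm}

For \(d(G)=0\) the case of equality is given in~\cite{ABC1}. For the other groups we have the following.

\begin{mainthm}\label{mthm:eq}
Suppose that \(0<d:=d(G)<\infty\). For an ergodic transverse \(G\)-space \((X,\mu,Y)\) the following are equivalent:
\begin{enumerate}
\item \(I_{\mu}(Y)=2^{d}\cdot\iota_{\mu}(Y)\).
\item There is a transverse \(G\)-factor onto a cut--and--project space with \(n(H)=d\) and \(m_{H}(W^{-1}W)=2^{d}\,m_{H}(W)\).
\end{enumerate}
If \(d=1\), or if \(G\) is abelian, they are also equivalent to:
\begin{enumerate}
\item[(3)] There is a transverse \(G\)-factor onto a cut--and--project space in which \(H<\Isom(\R^{d})\) is a closed subgroup containing all translations, \(K\) is the stabilizer of the origin, and \(W/K\subset\R^{d}\) is a translate of a \(K\)-invariant convex body \(B=-B\).
\end{enumerate}
\end{mainthm}

\subsection{Finite intersection covolume}

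A {\bf \(k\)-valued factor} from \((X,\mu)\) to \(\Xi_{K}\) is an equivariant Borel map from an invariant conull subset of \(X\) to the space of \(k\)-element subsets of \(\Xi_{K}\). Both theorems above rest on the next one and its proof.

\begin{mainthm}\label{mthm:struct}
For an ergodic transverse \(G\)-space \((X,\mu,Y)\) the following are equivalent:
\begin{enumerate}
\item \(I_{\mu}(Y)<+\infty\).
\item There are a scheme \((G,H;\Gamma)\), a compact window \(W\) and \(k\in\mathbb{N}\) such that almost every \(Y_{x}\) is contained in a union of \(k\) sets \(P_{W}(z)\), \(z\in\Xi\).
\end{enumerate}
In this case \(I^{r}_{\mu}(Y)\leq I_{\mu}(Y)^{r-1}\) for all \(r\geq2\). Moreover, the scheme can be chosen together with compact subgroups \(K_{i}<H\), windows \(W_{i}=W_{i}K_{i}\) and \(k_{i}\)-valued factors \(\psi_{i}\) to \(\Xi_{K_{i}}\), \(1\leq i\leq s\), so that
\begin{equation}\label{eq:cover}
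Y_{x}\subseteq\bigcup\nolimits_{i}\bigcup\nolimits_{z\in\psi_{i}(x)}P_{W_{i}}(z)\quad\text{for }\mu\text{-a.e. }x,
\end{equation}
\begin{equation}\label{eq:exact}
\iota_{\mu}(Y)\leq\sum\nolimits_{i}k_{i}\,m_{H}(W_{i})\qquad\text{and}\qquad I_{\mu}(Y)=\sum\nolimits_{i,j}k_{i}k_{j}\,m_{H}(W_{i}^{-1}W_{j}).
\end{equation}
\end{mainthm}

One cut--and--project set suffices when \(G\) is abelian, but not in general (Remark~\ref{rem:pieces}).

Theorem~\ref{mthm:struct} belongs to the line of Meyer's theorem~\cite{Meyer}. Its closest predecessor is due to Machado~\cite[Theorem~1.1]{Machado2}, who used transverse measures to show that if \(\Lambda\) is a strong approximate lattice, or more generally a \(\star\)-approximate lattice, then \(\Lambda^{8}\) contains a model set. There the return times lie in a uniformly discrete approximate subgroup from the outset, and the conclusion holds up to commensurability. Here there is no such hypothesis, and \eqref{eq:exact} loses no constant.

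Our construction of \(H\) combines two familiar ideas. One is to obtain an isometric factor from an invariant subset of a Cartesian square, which is classical in finite measure and is studied for nonsingular actions by Glasner and Weiss~\cite{GW}. The other is to obtain the internal group as a completion, as Baake and Moody do for abelian groups~\cite{BM}.

\subsection{Periodicity of a given action}

The optimal constant can also be computed one action at a time. It is always an integer or \(+\infty\).

\begin{mainthm}\label{mthm:action}
For every ergodic probability preserving \(G\)-space \((X,\mu)\),
\[\inf\nolimits_{Y}\frac{I_{\mu}(Y)}{\iota_{\mu}(Y)}=\min\,k\cdot2^{n(H)}.\]
The infimum is over cross sections of finite intensity. The minimum is over all schemes \((G,H;\Gamma)\), compact subgroups \(K<H\) and \(k\)-valued factors from \((X,\mu)\) to \(\Xi_{K}\), and is \(+\infty\) if there are none.
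\end{mainthm}

We also obtain a stable form of the equality case in the basic inequality. Following~\cite{ABC1}, a cross section is {\bf completely periodic} if its return times are cosets of a single lattice.

\begin{cor}\label{cor:stable}
Let \((X,\mu,Y)\) be an ergodic transverse \(G\)-space.
\begin{enumerate}
\item If \(I_{\mu}(Y)<2\,\iota_{\mu}(Y)\), there are a completely periodic cross section \(Y'\) and a finite set \(T\subset G\) with \(Y_{x}\subseteq TY'_{x}\) almost everywhere. In particular \((X,\mu)\) has a factor \(\Gamma_{o}\backslash G\) for a lattice \(\Gamma_{o}<G\).
\item If \(I_{\mu}(Y)<\frac{3}{2}\,\iota_{\mu}(Y)\), one can take \(T=\{e\}\) and \(\iota_{\mu}(Y')=I_{\mu}(Y)\).
\end{enumerate}
\end{cor}

Both thresholds are sharp. For the first take \(G=\mathbb{Q}_{p}\), \(H=\R\) and an interval as window. For the second take a random translate of \(\mathbb{Z}\cup(\mathbb{Z}+\sqrt{2})\) in \(\R\), which has intensity \(2\) and intersection covolume \(3\).

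\subsection{Groups without lattices}

Two questions in~\cite[\S1.4]{ABC1} concern the nilpotent Lie groups \(G_{\lambda}\) of~\cite[\S2.4]{BH}. As recorded there, \(G_{\lambda}\) has a scheme when \(\lambda\) is algebraic, and by Machado's theorem~\cite[Theorem~1.5]{Machado1} it has none when \(\lambda\) is transcendental. In the transcendental case, Theorem~\ref{mthm:ineq} shows that every transverse \(G_{\lambda}\)-space has infinite intersection covolume. In the algebraic case, the infimum of \(I_{\mu}(Y)/\iota_{\mu}(Y)\) over ergodic spaces equals its infimum over cut--and--project spaces, and any ergodic minimizer has a cut--and--project space as a transverse factor.

For abelian \(G\), the number \(d(G)\) is the least \(d\) for which \(G\times\R^{d}\) has a lattice (Remark~\ref{rem:abelian}). For instance \(d(\mathbb{Q}_{p}^{d})=d\) by~\cite[\S2.2]{ABC2}. So Theorems~\ref{mthm:ineq} and~\ref{mthm:eq} give a positive answer to both parts of the question on \(d\)-cosolenoidal groups in~\cite[\S1.4]{ABC2}, without the separation hypothesis proposed there. They also show that the groups constructed there with no lattice in any \(G\times\R^{d}\) have no cross section of finite intersection covolume.

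For nonabelian \(G\) with \(d(G)\geq2\), Theorem~\ref{mthm:eq} reduces the extremes to a case of equality in the nonabelian Brunn--Minkowski inequality, and we do not describe that case explicitly. In particular we do not decide whether the infimum is attained for \(G_{\lambda}\).

\begin{que}
Which unimodular groups \(H\) contain a window with \(m_{H}(W^{-1}W)=2^{n(H)}m_{H}(W)\)?
\end{que}

\section{General preliminaries}\label{sct:prelim}

We fix a Haar measure \(m_{G}\) and a compact identity neighborhood \(C\subseteq G\). Products of Borel sets are analytic, hence measurable, and we use this without comment.

\subsection{Transverse measures}

Let \((X,\mu,Y)\) be a transverse \(G\)-space. After discarding an invariant null set, every \(Y_{x}\) is nonempty and locally finite. We need two results of~\cite{ABC1}.

The first is Campbell's theorem~\cite[\S4]{ABC1}. The transverse measure \(\mu_{Y}\) on \(Y\), whose total mass is \(\iota_{\mu}(Y)\), satisfies
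\begin{equation}\label{eq:campbell}
\int_{X}\sum\nolimits_{g\in Y_{x}}f(g,g.x)\,d\mu(x)=\int_{G\times Y}f\,d(m_{G}\otimes\mu_{Y})
\end{equation}
for all Borel functions \(f\geq0\). If a Borel set \(Z\subseteq X\) is covered by countably many translates of \(Y\), put
\[\widetilde{\mu}(Z):=\frac{1}{m_{G}(C)}\int_{X}|Z_{x}\cap C|\,d\mu(x).\]
For \(A\subseteq Y\) we have \((g.A)_{x}=gA_{x}\), so \eqref{eq:campbell} gives \(\widetilde{\mu}(g.A)=\mu_{Y}(A)\). Hence \(\widetilde{\mu}\) is a countably additive \(G\)-invariant extension of \(\mu_{Y}\).

The second is the higher order Kac's lemma~\cite[\S7]{ABC1}. One can assign to every nonempty locally finite \(P\subseteq G\), in a Borel way, a Voronoi partition \(\{\Theta(P,p):p\in P\}\) of \(G\) with \(\Theta(Pg,pg)=\Theta(P,p)g\). Then
\begin{equation}\label{eq:kac}
I^{r}_{\mu}(Y)=\int_{Y^{r}}m_{G}\big(\Theta(Y_{y_{1}}\cap\dots\cap Y_{y_{r}},e)\big)\,d\mu_{Y}^{\otimes r}(y_{1},\dots,y_{r}).
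\end{equation}
This may be taken as the definition of \(I^{r}_{\mu}(Y)\).

\subsection{The Brunn--Minkowski inequality}

Recall that a group \(H\) is almost connected if \(H/H^{0}\) is compact. The following is standard structure theory; see~\cite[Ch.~IV]{MZ} and~\cite[\S2]{JTZ}.

\begin{fct}\label{fct:structure}
Let \(H\) be an lcsc group. Every compact subgroup of \(H\) lies in a maximal compact subgroup \(L\) of some open almost connected subgroup \(H'\). For every such pair, \(H'/L\) is a connected manifold of dimension \(n(H)\) with an invariant Riemannian metric. If \(n(H)\geq1\), then \(H\) has a closed subgroup isomorphic to \(\R\).
\end{fct}

\begin{thm}[{\cite{JTZ}, \cite[Theorem~1.1]{JT}}]\label{thm:BM}
Let \(H\) be a unimodular locally compact group with \(n:=n(H)\geq1\). Then for compact sets \(A,B\subseteq H\) of positive measure,
\[m_{H}(AB)^{1/n}\geq m_{H}(A)^{1/n}+m_{H}(B)^{1/n}.\]
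\end{thm}

By inner regularity the same holds for Borel sets of positive measure. In particular \(m_{H}(W^{-1}W)\geq2^{n(H)}m_{H}(W)\) for every window, and this is trivial when \(n(H)=0\).

The published paper~\cite{JTZ} proves the inequality with \(n-h\) in place of \(n\), where the helix dimension \(h\) is at most \(n/3\) and vanishes for solvable groups. This suffices for Theorem~\ref{mthm:ineq}(2), for Corollary~\ref{cor:stable}, and for all our results when \(G\) is solvable. The preprint~\cite{JT} is needed for the exact exponent in the remaining cases. Theorem~\ref{mthm:struct} uses neither.

The exponent is sharp by the following construction from~\cite{JTZ}.

\begin{lem}\label{lem:tube}
For every compact subgroup \(K\) of a unimodular lcsc group \(H\) and every \(\epsilon>0\), there is a compact identity neighborhood \(W=WK\) with \(m_{H}(W^{-1}W)\leq(2^{n(H)}+\epsilon)\,m_{H}(W)\).
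\end{lem}

\begin{proof}
Take \(K<L<H'\) as in Fact~\ref{fct:structure}, and let \(V_{t}\) be the set of \(h\in H'\) that move the point \(L\in H'/L\) by at most \(t\). Then \(V_{t}=V_{t}K\) and \(V_{t}^{-1}V_{t}\subseteq V_{2t}\). The measure \(m_{H}(V_{t})\) is proportional to the volume of a Riemannian ball of radius \(t\), so \(m_{H}(V_{2t})/m_{H}(V_{t})\to2^{n(H)}\) as \(t\to0\).
\end{proof}

\subsection{Cut--and--project spaces}

Fix a scheme and a compact subgroup \(K<H\). The measure \(\xi\) is the only \(G\)-invariant probability measure on \(\Xi_{K}\), so it is ergodic. Indeed, such a measure lifts to a measure \(m_{G}\otimes\lambda\) on \(G\times H/K\), where \(\lambda\) is a Radon measure invariant under \(\tau(\Gamma_{G})\), and hence under \(H\).

Let \(V=VK\) be relatively compact and measurable, and let \(C'\subseteq G\) be compact. Weil's formula and the inclusion \(P_{V}(z)P_{V}(z)^{-1}\subseteq\tau^{-1}(VV^{-1})\) give
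\begin{equation}\label{eq:siegel}
\int|P_{V}(z)\cap C'|\,d\xi(z)=m_{G}(C')\,m_{H}(V)\qquad\text{and}\qquad\sup\nolimits_{z}|P_{V}(z)\cap C'|<\infty.
\end{equation}
For windows \(W,W'\) and \(z'=\Gamma(g',h'K)\), the definition of \(P_{W}\) gives
\begin{equation}\label{eq:incl}
P_{W'}(z')^{-1}P_{W}(z)\subseteq g'^{-1}P_{V}(z),\qquad\text{where }V:=h'W'^{-1}W.
\end{equation}

If \(n(H)=0\), then \(K\) lies in a compact open subgroup \(U\). In this case \(\Gamma_{o}:=\tau^{-1}(U)\) is a lattice in \(G\), and \(\Xi_{U}\cong\Gamma_{o}\backslash G\). Conversely, a lattice in \(G\) is a scheme with trivial \(H\). So \(d(G)=0\) if and only if \(G\) has a lattice.

\begin{rem}\label{rem:abelian}
If \(G\) is abelian then so is \(H\). Hence \(H\) has an open subgroup \(\R^{n(H)}\times U\) with \(U\) compact, and the part of \(\Gamma\) lying over this subgroup projects to a lattice in \(G\times\R^{n(H)}\). Conversely, a lattice \(\Gamma<G\times\R^{d}\) yields a scheme with \(n(H)\leq d\): take for \(H\) the closure of the projection of \(\Gamma\) to \(\R^{d}\), modulo \(\Gamma\cap\R^{d}\).
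\end{rem}

\section{Reduction to a countable group}\label{sct:countable}

Fix a transverse \(G\)-space \((X,\mu,Y)\), not necessarily ergodic. We show that its intersection covolumes depend only on an action of a countable subgroup of \(G\). Define
\[\Delta:=\big\langle g\in G:\widetilde{\mu}(g.Y\cap Y)>0\big\rangle,\qquad\Omega:=\Delta.Y,\qquad\nu:=\widetilde{\mu}|_{\Omega}.\]

\begin{lem}\label{lem:countable}
The group \(\Delta\) is countable, and \(Y_{y}\cap Y_{y'}\subseteq\Delta\) for \(\mu_{Y}^{\otimes2}\)-a.e. \((y,y')\).
\end{lem}

\begin{proof}
We have \(\widetilde{\mu}(g.Y\cap Y)=\mu_{Y}(\{y:g\in Y_{y}\})\). By the Lusin--Novikov theorem, \(Y_{y}=\{a_{l}(y):l\in\mathbb{N}\}\) for some Borel maps \(a_{l}:Y\to G\). Each generator of \(\Delta\) is an atom of one of the finite measures \((a_{l})_{*}\mu_{Y}\), so there are only countably many. For fixed \(y\), each of the countably many elements of \(Y_{y}\setminus\Delta\) belongs to \(Y_{y'}\) only for a null set of \(y'\). Now apply Fubini's theorem.
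\end{proof}

Thus \(\nu\) is a \(\sigma\)-finite \(\Delta\)-invariant measure on \(\Omega\). For \(\omega\in\Omega\) put \(\Delta_{\omega}:=Y_{\omega}\cap\Delta\), which is nonempty and locally finite in \(G\).

\subsection{Covolumes}

Let \(\Delta\) act on \(G\times\Omega\) by \(\delta.(g,\omega)=(\delta g,\delta.\omega)\). The set
\[F:=\{(g,y)\in G\times Y:g^{-1}\in\Theta(\Delta_{y},e)\}\]
is a Borel fundamental domain, because \(\delta.(g,\omega)\in F\) exactly when \(\delta\in\Delta_{\omega}\) and \(g^{-1}\in\Theta(\Delta_{\omega},\delta)\). The same construction applies to the diagonal action on \(\Delta.Y^{r}\subseteq\Omega^{r}\), with \(Y^{r}\) in place of \(Y\).

For a \(\sigma\)-finite invariant measure \(\alpha\) on one of these spaces, the {\bf covolume} \(\cov(\alpha)\) is the \(m_{G}\otimes\alpha\)-measure of a Borel fundamental domain. It does not depend on the choice of the domain, and it is positive unless \(\alpha=0\).

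For every \(\Delta\)-invariant Borel function \(f\geq0\) on \(\Omega\) we have
\begin{equation}\label{eq:count}
\int_{F}f(\omega)\,d(m_{G}\otimes\nu)(g,\omega)=\int_{X}\ \sum_{\Delta g\,:\,g.x\in\Omega}f(g.x)\,d\mu(x).
\end{equation}
To see this, apply \eqref{eq:campbell} to \(\mathbf{1}_{F}\cdot f\). The \(\Delta\)-orbits in \(\{(g,g.x):g.x\in\Omega\}\) correspond to the cosets in the sum, and each of them meets \(F\) exactly once. In particular
\[N:=\cov(\nu)\in[1,+\infty]\]
is the expected number of cosets \(\Delta g\) that meet \(Y_{x}\).

\subsection{The product formula}

The central object of the proof is the symmetric \(\Delta\)-invariant relation
\[E:=\Delta.(Y\times Y)\subseteq\Omega\times\Omega,\qquad\text{with sections}\quad E_{\omega}=\Delta_{\omega}^{-1}.Y.\]
Every section contains a translate of \(Y\), and \(E_{y}\supseteq Y\) for \(y\in Y\).

The second formula below is proved in~\cite[\S6]{ABC1} when all the sets \(Y_{x'}^{-1}Y_{x}\) are locally finite.

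\begin{prop}\label{prop:product}
We have \(I_{\mu}(Y)=\cov\big((\nu\otimes\nu)|_{E}\big)\geq N\cdot\iota_{\mu}(Y)\), and
\[I_{\mu}(Y)=\int_{X}J\,d\mu,\qquad\text{where}\quad J(x'):=\frac{1}{m_{G}(C)}\int_{X}|Y_{x'}^{-1}Y_{x}\cap C|\,d\mu(x).\]
The function \(J\) is \(G\)-invariant, and \(I_{\mu}^{r}(Y)\leq\int_{X}J^{r-1}d\mu\) for all \(r\geq2\).
\end{prop}

\begin{proof}
Let \(r\geq2\). By Lemma~\ref{lem:countable} we may replace each \(Y_{y_{i}}\) by \(\Delta_{y_{i}}\) in \eqref{eq:kac}. So \(I^{r}_{\mu}(Y)\) is the covolume of \(\nu^{\otimes r}\) restricted to \(\Delta.Y^{r}\). The condition \((g,\omega_{1})\in F\) defines another fundamental domain in \(G\times\Delta.Y^{r}\), and the section of \(\Delta.Y^{r}\) over \(\omega_{1}\) is contained in \(E_{\omega_{1}}^{r-1}\). Hence
\begin{equation}\label{eq:section}
I^{r}_{\mu}(Y)\leq\int_{F}\nu(E_{\omega})^{r-1}\,d(m_{G}\otimes\nu)(g,\omega),\qquad\text{with equality for }r=2.
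\end{equation}
Since \(\nu(E_{\omega})\geq\iota_{\mu}(Y)\), we get \(I_{\mu}(Y)\geq N\cdot\iota_{\mu}(Y)\).

Next, \(J(x)=\widetilde{\mu}(Y_{x}^{-1}.Y)\), which is \(G\)-invariant because \(\widetilde{\mu}\) is. If \(g.x\in\Omega\), then \((Y_{x}\cap\Delta g)^{-1}.Y=g^{-1}.E_{g.x}\). For distinct cosets these sets are disjoint modulo \(\widetilde{\mu}\), since \(\widetilde{\mu}(a^{-1}.Y\cap b^{-1}.Y)=0\) unless \(ba^{-1}\in\Delta\). Therefore
\[J(x)=\sum_{\Delta g\,:\,g.x\in\Omega}\nu(E_{g.x}),\]
and the remaining claims follow from \eqref{eq:count} and \eqref{eq:section}.
\end{proof}

Call a \(\Delta\)-invariant measure \(\alpha\) on \(\Omega\) {\bf normalized} if it is ergodic, \(\alpha(Y)<\infty\) and \(\cov(\alpha)=1\). For normalized \(\alpha,\beta\) put
\[I(\alpha,\beta):=\cov\big((\alpha\otimes\beta)|_{E}\big)=I(\beta,\alpha).\]
The invariant function \(\omega\mapsto\beta(E_{\omega})\) is \(\alpha\)-a.e. constant. Integrating it over \(F\) as in \eqref{eq:section}, we find that
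\begin{equation}\label{eq:constant}
\beta(E_{\omega})=I(\alpha,\beta)\quad\text{for }\alpha\text{-a.e. }\omega.
\end{equation}

\section{The internal group}\label{sct:internal}

We keep the notation of Section~\ref{sct:countable}. The goal of this section is the following proposition.

\begin{prop}\label{prop:internal}
Let \(\nu_{1},\dots,\nu_{s}\) be normalized measures with \(I(\nu_{i},\nu_{j})<\infty\) for all \(i,j\). Suppose that \(\Delta\) is generated by the elements \(\delta\) such that \(\nu_{i}(\delta.Y\cap Y)>0\) for some \(i\).

Then there are a scheme \((G,H;\Gamma)\) with \(\Gamma_{G}=\Delta\), compact subgroups \(K_{i}<H\), windows \(W_{i}=W_{i}K_{i}\), and \(\Delta\)-equivariant Borel maps \(\pi_{i}\) from invariant \(\nu_{i}\)-conull sets to \(H/K_{i}\), such that:
\begin{enumerate}
\item \(\pi_{i}(y)\in W_{i}/K_{i}\) for \(\nu_{i}\)-a.e. \(y\in Y\), and \(\nu_{i}(Y)\leq m_{H}(W_{i})\).
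\item The sets \(W_{i}^{-1}W_{j}\) are open, and \(I(\nu_{i},\nu_{j})=m_{H}(W_{i}^{-1}W_{j})\).
\item The sets \(W_{i}W_{i}^{-1}\) together generate a dense subgroup of \(H\).
\end{enumerate}
\end{prop}

\subsection{An isometric factor}

Put \(\sigma:=\nu_{1}+\dots+\nu_{s}\). By \eqref{eq:constant} there is \(M<\infty\) with \(\sigma(E_{\omega})\leq M\) for \(\sigma\)-a.e. \(\omega\). Let \(\mathfrak{M}\) be the space of Borel sets of finite \(\sigma\)-measure modulo null sets, with the metric \(\sigma(A\triangle B)\). It is complete and separable, and \(\Delta\) acts on it by isometries. The map
\[\Phi:\omega\longmapsto E_{\omega}\in\mathfrak{M}\]
is Borel and equivariant on an invariant conull set.

Let \(\lambda_{i}:=\Phi_{*}\nu_{i}\), let \(S_{i}\) be its support, and let \(S:=S_{1}\cup\dots\cup S_{s}\). By separability, \(\lambda_{i}\) is concentrated on \(S_{i}\). Every \(A\in S\) has \(\sigma(A)\geq\sigma(Y)>0\), since this holds for the sets \(E_{\omega}\). For \(A\in\mathfrak{M}\) and \(t>0\) put
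\[S(A,t):=\{B\in S:\sigma(A\cap B)\geq t\}.\]

\begin{lem}\label{lem:compact}
Every \(\Delta\)-orbit in \(S_{i}\) is dense in \(S_{i}\). Each set \(S(A,t)\) is compact and has finite \(\lambda_{i}\)-measure.
\end{lem}

\begin{proof}
By ergodicity, the saturation of each nonempty open subset of \(S_{i}\) is conull. So some \(A_{o}\in S_{i}\) has a dense orbit. As the action is isometric, \(A_{o}\) lies in the closure of every other orbit, and so all orbits are dense. Every \(\epsilon\)-ball centered in \(S_{i}\) therefore contains a translate of the \(\epsilon/2\)-ball around \(A_{o}\). It follows that, for each \(\epsilon>0\), the \(\Phi_{*}\sigma\)-measures of the \(\epsilon\)-balls centered in \(S\) are bounded away from zero.

On the other hand, the symmetry of \(E\) gives
\[\int\sigma(A\cap E_{\omega})\,d\sigma(\omega)=\int_{A}\sigma(E_{\omega'})\,d\sigma(\omega')\leq M\sigma(A).\]
So the set \(\{B\in\mathfrak{M}:\sigma(A\cap B)\geq t/2\}\) has finite \(\Phi_{*}\sigma\)-measure. It contains the \(t/2\)-neighborhood of \(S(A,t)\). Hence, for \(\epsilon<t\), every \(\epsilon\)-separated subset of \(S(A,t)\) is finite. Thus \(S(A,t)\) is totally bounded, and it is closed in the complete space \(\mathfrak{M}\).
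\end{proof}

For \(A\in S\), the set \(S(A,\sigma(A)/2)\) is a neighborhood of \(A\) in \(S\). So \(S\) is locally compact and the \(\lambda_{i}\) are Radon measures. We will also use the compact set
\[S_{Y}:=S(Y,\sigma(Y))=\{A\in S:A\supseteq Y\},\]
which contains \(\Phi(y)\) for \(\sigma\)-a.e. \(y\in Y\) and so meets every \(S_{i}\).

\subsection{The completion}

The isometry group of \(S\) is Polish in the topology of pointwise convergence. Let \(\tau\) be the natural homomorphism from \(\Delta\) to this group, and let \(H\) be the closure of \(\tau(\Delta)\). By continuity, \(H\) preserves each \(S_{i}\) and the function \((A,B)\mapsto\sigma(A\cap B)\).

\begin{lem}\label{lem:proper}
The group \(H\) is locally compact, and it acts properly on \(S\).
\end{lem}

\begin{proof}
Join \(A,B\in S\) by an edge when \(\sigma(A\cap B)>0\). We first show that this graph is connected. Its components are open in \(S\), and one of them contains \(S_{Y}\). If \(\sigma(\delta.Y\cap Y)>0\), then \(\delta.S_{Y}\) is joined to \(S_{Y}\). Such elements generate \(\Delta\), so this component is \(\Delta\)-invariant. Being open and meeting every \(S_{i}\), it is all of \(S\) by Lemma~\ref{lem:compact}.

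Next, let \(T\subseteq H\) and \(A\in S\) be such that \(T.A\) is relatively compact. We claim that \(T.B\) is relatively compact for all \(B\in S\). By connectedness we may assume that \(\sigma(A\cap B)=2t>0\). Choose \(h_{1},\dots,h_{l}\in T\) so that, for each \(h\in T\), the point \(h.A\) is within distance \(t\) of some \(h_{j}.A\). Then
\[\sigma(h_{j}.A\cap h.B)\geq\sigma(h.A\cap h.B)-t=t.\]
So \(T.B\subseteq\bigcup_{j}S(h_{j}.A,t)\), which proves the claim.

Now let \(A,B\in S\) and \(t>0\), and consider the closed set
\[T:=\{h\in H:\sigma(h.A\cap B)\geq t\}.\]
We have \(T.A\subseteq S(B,t)\) and \(T^{-1}.B\subseteq S(A,t)\). By the claim, \(T\) and \(T^{-1}\) both move every point of \(S\) within a compact set. A diagonal argument on a countable dense subset of \(S\) shows that every sequence in \(T\) has a subsequence \(h_{l}\) for which \(h_{l}\) and \(h_{l}^{-1}\) converge pointwise. The limits are mutually inverse isometries, so \(T\) is compact.

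Taking \(B=A\) and \(t=\sigma(A)/2\) gives a compact identity neighborhood in \(H\). Every compact subset of \(S\) is covered by finitely many sets \(S(B,t)\), so the orbit maps are proper. As the action is isometric and \(S\) is locally compact, the action is proper.
\end{proof}

\subsection{The lattice and the windows}

\begin{proof}[Proof of Proposition~\ref{prop:internal}]
By Lemmas~\ref{lem:compact} and~\ref{lem:proper}, the \(H\)-orbits in \(S_{i}\) are dense and closed. So \(S_{i}\cong H/K_{i}\) with \(K_{i}\) compact. Let \(\pi_{i}\) be the restriction of \(\Phi\) to \(\Phi^{-1}(S_{i})\). The Radon measure \(\lambda_{i}\) is invariant under a dense subgroup of \(H\), and hence under \(H\). It is therefore the image of a left Haar measure \(m_{i}\) on \(H\).

\smallskip
\emph{The lattice.} Let \(\Gamma<G\times H\) be the graph of \(\tau\). Push \((m_{G}\otimes\nu_{i})|_{F}\) forward to \(G\times H/K_{i}\), and let \(f\) be its density with respect to \(m_{G}\otimes\lambda_{i}\), viewed as a function on \(G\times H\). Since \(F\) is a fundamental domain of measure one,
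\[0\leq f\leq1,\qquad\int f\,d(m_{G}\otimes m_{i})=1,\qquad\sum\nolimits_{\gamma\in\Gamma}f(\gamma u)=1\ \text{ for a.e. }u.\]
The function \(\varphi(v):=\int f(vu)f(u)\,du\) is continuous and positive at the identity, and \(\sum_{\gamma\in\Gamma}\varphi(\gamma)=1\). So \(\Gamma\) is discrete.

Any Borel fundamental domain for the left action of \(\Gamma\) has measure \(\int f=1\). Its right translates are fundamental domains too, so \(G\times H\) is unimodular and \(\Gamma\) is a lattice. Thus \((G,H;\Gamma)\) is a scheme, and every \(m_{i}\) equals the normalized measure \(m_{H}\).

\smallskip
\emph{The windows.} Let \(f_{i}\leq1\) be the density of \((\pi_{i})_{*}(\nu_{i}|_{Y})\) with respect to \(\lambda_{i}\). Choose it to vanish outside \(S_{Y}\), and view it as a function on \(H\). Then \(V_{i}:=\{f_{i}>0\}\) is a window, and \(\nu_{i}(Y)=\int f_{i}\,dm_{H}\leq m_{H}(V_{i})\).

Let \(U_{l}\) be compact identity neighborhoods shrinking to \(e\). The functions \(h\mapsto m_{H}(U_{l}h\cap V_{i})/m_{H}(U_{l})\) converge to \(\mathbf{1}_{V_{i}}\) in \(L^{1}\). Passing to a subsequence, they converge almost everywhere for every \(i\). Let \(W_{i}\) be the set of points of \(V_{i}\) at which the limit is \(1\). It is right \(K_{i}\)-invariant and conull in \(V_{i}\), so (1) holds. If \(\nu_{i}(\delta.Y\cap Y)>0\) then \(\tau(\delta)\in W_{i}W_{i}^{-1}\), which gives (3).

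If \(a\in W_{i}\) and \(b\in W_{j}\), then for large \(l\) each of \(W_{i}a^{-1}\) and \(W_{j}b^{-1}\) fills more than half of \(U_{l}\). Hence
\begin{equation}\label{eq:essential}
W_{i}^{-1}W_{j}=\{u\in H:m_{H}(W_{i}u\cap W_{j})>0\},
\end{equation}
and this set is open.

\smallskip
\emph{The formula.} Put \(Z_{i}:=\pi_{i}^{-1}(W_{i}/K_{i})\). The measures \(\Phi_{*}(\nu_{i}|_{Y})\) and \(\Phi_{*}(\nu_{i}|_{Z_{i}})\) have the same null sets. So a Borel property of \(\Phi(\omega)\) that holds for \(\nu_{i}\)-a.e. \(\omega\in Y\) also holds for \(\nu_{i}\)-a.e. \(\omega\in Z_{i}\). We use this twice.

First, \(E_{\omega}\supseteq Y\) for \(\omega\in Y\), so \(Z_{j}\times Y\subseteq E\) modulo \(\nu_{j}\otimes\sigma\). By the symmetry of \(E\), we get \(\nu_{j}(Z_{j}\setminus E_{\omega})=0\) for \(\nu_{i}\)-a.e. \(\omega\in Y\). Second, this last property extends to \(\nu_{i}\)-a.e. \(\omega\in Z_{i}\). Thus \(Z_{i}\times Z_{j}\subseteq E\) modulo \(\nu_{i}\otimes\nu_{j}\). Together with (1) this shows that
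\[E=\Delta.(Z_{i}\times Z_{j})\quad\text{modulo }\nu_{i}\otimes\nu_{j}.\]

The right side is the preimage under \(\pi_{i}\times\pi_{j}\) of \(\tau(\Delta).(W_{i}\times W_{j})\). A pair \((h,hu)\) lies in the latter set exactly when \(h\in\tau(\Delta)(W_{i}\cap W_{j}u^{-1})\). If \(u\notin W_{i}^{-1}W_{j}\), this set of \(h\) is empty. If \(u\in W_{i}^{-1}W_{j}\), it is conull, by \eqref{eq:essential} and because a dense subgroup acts ergodically on \(H\). By Fubini's theorem, for a.e. \(h\) the section over \(h\) is \(hW_{i}^{-1}W_{j}\) up to a null set. So \(\nu_{j}(E_{\omega})=m_{H}(W_{i}^{-1}W_{j})\) for \(\nu_{i}\)-a.e. \(\omega\), and (2) follows from \eqref{eq:constant}.
\end{proof}

\section{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{mthm:struct}]
By ergodicity and Proposition~\ref{prop:product}, \(J=I_{\mu}(Y)\) almost everywhere. This gives \(I^{r}_{\mu}(Y)\leq I_{\mu}(Y)^{r-1}\).

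Assume (2), and fix \(x'\) for which \(Y_{x'}\) is covered as stated. By \eqref{eq:incl} and the second part of \eqref{eq:siegel}, \(|Y_{x'}^{-1}Y_{x}\cap C|\) is essentially bounded as a function of \(x\). So \(J(x')<\infty\), and (1) follows.

Assume (1). Then \(N<\infty\) by Proposition~\ref{prop:product}. For a \(\Delta\)-invariant Borel set \(\Omega'\subseteq\Omega\), the number of cosets \(\Delta g\) with \(g.x\in\Omega'\) is a \(G\)-invariant function of \(x\). By \eqref{eq:count} and ergodicity it equals \(\cov(\nu|_{\Omega'})\) almost everywhere. So every invariant set that is not null has positive integer covolume. Consequently
\[\nu=k_{1}\nu_{1}+\dots+k_{s}\nu_{s},\qquad k_{i}\in\mathbb{N},\qquad k_{1}+\dots+k_{s}=N,\]
for normalized measures \(\nu_{i}\) carried by disjoint invariant Borel sets \(\Omega_{i}\). We have
\[\iota_{\mu}(Y)=\sum\nolimits_{i}k_{i}\,\nu_{i}(Y)\qquad\text{and}\qquad I_{\mu}(Y)=\sum\nolimits_{i,j}k_{i}k_{j}\,I(\nu_{i},\nu_{j}).\]
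By the definition of \(\Delta\), Proposition~\ref{prop:internal} applies, and it gives \eqref{eq:exact}.

Remove an invariant null set from \(\Omega_{i}\), so that \(\pi_{i}\) is defined on \(\Omega_{i}\) and maps \(Y\cap\Omega_{i}\) into \(W_{i}/K_{i}\). Define
\[\psi_{i}(x):=\{\Gamma(g,\pi_{i}(g.x)):g\in G,\ g.x\in\Omega_{i}\}\subseteq\Xi_{K_{i}}.\]
This map is equivariant, and \(\psi_{i}(x)\) has one point for each coset \(\Delta g\) with \(g.x\in\Omega_{i}\). So \(\psi_{i}\) is a \(k_{i}\)-valued factor.

By \eqref{eq:count}, for a.e. \(x\) every \(g\in Y_{x}\) has \(g.x\in Y\cap\Omega_{i}\) for some \(i\). Then \(g\in P_{W_{i}}(z)\) for \(z=\Gamma(g,\pi_{i}(g.x))\). This proves \eqref{eq:cover}. It also proves (2), with \(k=N\) and \(W=\bigcup_{i}\overline{W_{i}}\).
\end{proof}

\begin{rem}\label{rem:pieces}
If \(G\) is abelian then \(N=1\). Indeed, with \(K:=K_{1}\cdots K_{s}\), the images of the sets \(\psi_{i}(x)\) form a finite subset of the compact abelian group \(\Xi_{K}\). Its difference set is \(G\)-invariant, hence a.e. constant. So almost every \(Y_{x}Y_{x}^{-1}\) lies in one fixed countable set, and so does \(Y_{y}\) for \(\mu_{Y}\)-a.e. \(y\). By the definition of \(\Delta\), it follows that \(Y_{y}\subseteq\Delta\) for a.e. \(y\).

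In contrast, let \(\Gamma_{o}\) be a lattice in \(G=\mathrm{SL}_{2}(\R)\). The diagonal action on \((\Gamma_{o}\backslash G)^{2}\) is ergodic by the Howe--Moore theorem. It has a cross section with \(Y_{x}=\Gamma_{o}g_{1}\cup\Gamma_{o}g_{2}\) for \(x=(\Gamma_{o}g_{1},\Gamma_{o}g_{2})\), and this cross section satisfies (2). The set \(Y_{x}Y_{x}^{-1}\) is a \(G\)-invariant function of \(x\). It meets each punctured identity neighborhood with positive probability, and hence almost surely. So \(Y_{x}\) is not contained in a single cut--and--project set.
\end{rem}

\section{The optimal inequality and its extremes}

Let \((X,\mu,Y)\) be ergodic with \(I_{\mu}(Y)<\infty\). With the data of Theorem~\ref{mthm:struct} and \(n:=n(H)\), Theorem~\ref{thm:BM} gives
\begin{equation}\label{eq:chain}
I_{\mu}(Y)\geq\sum\nolimits_{i}k_{i}^{2}\,m_{H}(W_{i}^{-1}W_{i})\geq2^{n}\sum\nolimits_{i}k_{i}^{2}\,m_{H}(W_{i})\geq2^{n}\big(\min\nolimits_{i}k_{i}\big)\,\iota_{\mu}(Y).
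\end{equation}
The first inequality is strict unless \(s=1\).

\subsection{Ergodic actions}

\begin{proof}[Proof of Theorem~\ref{mthm:action}]
By \eqref{eq:chain}, the infimum is at least the minimum. For the converse, let \(\psi\) be a \(k\)-valued factor to \(\Xi_{K}\). Each point \(\Gamma(g,hK)\) determines a coset \(\Gamma_{G}g\). We first arrange that the points of \(\psi(x)\) determine distinct cosets, without changing \(H\) or increasing \(k\).

Put \(A(x,g):=\{hK:\Gamma(g,hK)\in\psi(x)\}\). Then
\[A(x,\delta g)=\tau(\delta)A(x,g)\quad(\delta\in\Gamma_{G})\qquad\text{and}\qquad A(g_{o}.x,gg_{o}^{-1})=A(x,g).\]
The group \(H\) acts properly on the space of nonempty subsets of \(H/K\) with at most \(k\) points, so the orbit space is countably separated. The finite set of \(H\)-orbits of the nonempty sets \(A(x,g)\) is a \(G\)-invariant function of \(x\), and so is a.e. constant. Choose one of these orbits and identify it with \(H/K'\), where \(K'\) is compact. Then
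\[x\longmapsto\{\Gamma(g,A(x,g)):A(x,g)\in H/K'\}\]
is a \(k'\)-valued factor to \(\Xi_{K'}\) for some \(k'\leq k\), and its points determine distinct cosets. We replace \(\psi\) by this map, and write again \(k\) and \(K\) for \(k'\) and \(K'\).

Take \(W\) from Lemma~\ref{lem:tube}, and put \(Y:=\{x:\psi(x)\cap Y_{W}\neq\emptyset\}\). Then \(Y_{x}\) is the disjoint union of the sets \(P_{W}(z)\), \(z\in\psi(x)\), so \(Y\) is a cross section. The measure \(\int\sum_{z\in\psi(x)}\delta_{z}\,d\mu(x)\) is \(G\)-invariant, and therefore equals \(k\xi\). By \eqref{eq:siegel}, \eqref{eq:incl} and Proposition~\ref{prop:product},
\[\iota_{\mu}(Y)=k\,m_{H}(W)\qquad\text{and}\qquad I_{\mu}(Y)\leq k^{2}\,m_{H}(W^{-1}W)\leq k\,(2^{n(H)}+\epsilon)\,\iota_{\mu}(Y).\qedhere\]
\end{proof}

Part (1) of Theorem~\ref{mthm:ineq} follows. The inequality is contained in \eqref{eq:chain}, and its sharpness is the computation just made, for \(X=\Xi\) and \(k=1\).

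\subsection{General actions}

\begin{proof}[Proof of Theorem~\ref{mthm:ineq}(2)]
Suppose that \(I_{\mu}(Y)<\infty\), so that \(1\leq N<\infty\). Take the ergodic decomposition of the finite measure \(\mu_{Y}\) for the orbit relation of \(\Delta\) restricted to \(Y\). Extend each component to an invariant measure on \(\Omega\), and divide it by its covolume, which is finite for almost every component. This gives \(\nu=\int\alpha\,d\upsilon(\alpha)\), where \(\upsilon\) is a measure of total mass \(N\) on normalized measures, and
\begin{equation}\label{eq:decomp}
\iota_{\mu}(Y)=\int\alpha(Y)\,d\upsilon(\alpha),\qquad I_{\mu}(Y)=\iint I(\alpha,\beta)\,d\upsilon(\alpha)\,d\upsilon(\beta).
\end{equation}

Fix a pair with \(I(\alpha,\beta)<\infty\). We show that \(I(\alpha,\alpha)<\infty\), by the argument of Ruzsa's triangle inequality. If \(\omega'\in E_{\omega}\), then \(E_{\omega}\cap E_{\omega'}\) contains a translate of \(Y\). So by \eqref{eq:constant}, for \(\alpha\)-a.e. \(\omega\),
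\[I(\alpha,\alpha)\,\beta(Y)\leq\int\beta(E_{\omega}\cap E_{\omega'})\,d\alpha(\omega')=\int_{E_{\omega}}\alpha(E_{\omega''})\,d\beta(\omega'')=I(\alpha,\beta)^{2}.\]
In the same way \(I(\beta,\beta)<\infty\).

Let \(\Delta'\) be generated by the elements \(\delta\) with \((\alpha+\beta)(\delta.Y\cap Y)>0\). Then \(\Delta_{y}\subseteq\Delta'\) for \((\alpha+\beta)\)-a.e. \(y\in Y\). Ergodicity and all the covolumes above are determined by the measures on \(Y\) and the sets \(\Delta_{y}\). They are therefore unchanged if we pass to the action of \(\Delta'\) on \(\Delta'.Y\). Section~\ref{sct:internal} applies to this action, and gives a scheme and windows \(W,W'\) with
\[\alpha(Y)\leq m_{H}(W),\qquad\beta(Y)\leq m_{H}(W'),\qquad I(\alpha,\beta)=m_{H}(W^{-1}W').\]
In particular \(d(G)<\infty\). If \(d(G)>0\) then \(n(H)\geq1\), and Theorem~\ref{thm:BM} yields \(I(\alpha,\beta)\geq\alpha(Y)+\beta(Y)\). By \eqref{eq:decomp}, we get \(I_{\mu}(Y)\geq2N\,\iota_{\mu}(Y)\geq2\,\iota_{\mu}(Y)\).

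The case \(d(G)=0\) is covered by~\cite{ABC1}, so it remains to approach the ratio \(2\) when \(0<d(G)<\infty\). Fix a scheme, a compact window \(W\) and a compact identity neighborhood \(V\subseteq H\). Let \(X\) consist of two copies of \(\Xi\), with weights \(p\) and \(1-p\). Let \(Y\) be \(Y_{W}\) in the first copy and \(Y_{V}\) in the second. By \eqref{eq:siegel}, \eqref{eq:incl} and Proposition~\ref{prop:product},
\[\frac{I_{\mu}(Y)}{\iota_{\mu}(Y)}\leq\frac{p^{2}\,m_{H}(W^{-1}W)+2p\,m_{H}(W^{-1}V)+m_{H}(V^{-1}V)}{p\,m_{H}(W)}.\]
As \(H\) is not discrete, the right side tends to \(2+p\,m_{H}(W^{-1}W)/m_{H}(W)\) when \(V\) shrinks to \(e\). Now let \(p\to0\).
\end{proof}

\subsection{Ratios below two}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
Suppose that \(I_{\mu}(Y)<2\,\iota_{\mu}(Y)\). Then \(N=1\) by Proposition~\ref{prop:product}, and \(n(H)=0\) by \eqref{eq:chain}. So there is a single-valued factor \(\psi\) to \(\Xi_{K}\), and one window \(W\), with \(Y_{x}\subseteq P_{W}(\psi(x))\) almost everywhere.

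Let \(U\supseteq K\) be a compact open subgroup, and put \(Y':=\psi^{-1}(Y_{U})\). The return times of \(Y'\) are cosets of the lattice \(\Gamma_{o}=\tau^{-1}(U)\), and \(\iota_{\mu}(Y')=m_{H}(U)\). Since \(W\subseteq\tau(T)U\) for some finite \(T\subseteq\Delta\), we obtain (1).

For (2) we use Freiman's argument~\cite{Freiman}. By \eqref{eq:exact}, \(m_{H}(W^{-1}W)<\frac{3}{2}m_{H}(W)\). For \(a,b\in W\), both \(a^{-1}W\) and \(b^{-1}W\) lie in \(W^{-1}W\). Hence
\[m_{H}(hW\cap W)>\tfrac{1}{2}\,m_{H}(W)\quad\text{for all }h\in WW^{-1}.\]
So for \(h,h'\in WW^{-1}\) the sets \(h^{-1}W\) and \(h'W\) meet, which means that \(hh'\in WW^{-1}\). Thus \(WW^{-1}\) is a subgroup of positive measure, and so is open. By Proposition~\ref{prop:internal}(3) it equals \(H\), and \(H\) is compact.

Integrating the last inequality over \(h\in H\) gives \(m_{H}(W)>\frac{1}{2}m_{H}(H)\), so \(W^{-1}W=H\). We may now take \(U=H\) and \(T=\{e\}\), and then \(\iota_{\mu}(Y')=m_{H}(H)=I_{\mu}(Y)\).
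\end{proof}

\subsection{The extremes}

The following lemma describes the extremal windows by comparing fibers over a vector subgroup, in the manner of Kemperman~\cite{Kemperman}. We use the equality case of the Euclidean Brunn--Minkowski inequality~\cite{HM}: if two sets of finite positive measure give equality, then they agree up to null sets with homothetic convex bodies.

\begin{lem}\label{lem:inverse}
Let \(H\) be a unimodular lcsc group with \(n:=n(H)\geq1\), containing a closed subgroup \(R\cong\R^{n}\). Let \(W\) be a window such that \(D:=W^{-1}W\) is open and generates \(H\), and suppose that \(m_{H}(D)=2^{n}m_{H}(W)\).

Then there is a proper continuous homomorphism \(\theta:H\to\Isom(\R^{n})\), whose image contains all translations, such that
\[W=\{h\in H:\theta(h)c_{1}\in c_{0}+B\}\quad\text{modulo }m_{H}.\]
Here \(c_{0},c_{1}\in\R^{n}\), and \(B=-B\) is a convex body invariant under the linear parts of \(\theta(H)\).
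\end{lem}

\begin{proof}
Write \(R\) additively, with Lebesgue measure \(|\cdot|\). Put \(A_{h}:=Wh^{-1}\cap R\) and \(b(h):=|A_{h}|\). By Weil's formula, \(m_{H}(W)=\int b\,d\overline{m}\) for an invariant measure \(\overline{m}\) on \(R\backslash H\). Let \(U:=\{b>0\}\) and \(\ell:=\sup b\), which is finite since \(\ell\leq|WW^{-1}\cap R|\).

For \(w\in U\) we have \(A_{w}^{-1}W\subseteq wD\). So by the Euclidean Brunn--Minkowski inequality,
\begin{equation}\label{eq:fibers}
2^{n}\int_{U}b\,d\overline{m}=m_{H}(D)\geq m_{H}(A_{w}^{-1}W)\geq\int_{U}|A_{h}-A_{w}|\,d\overline{m}(h)\geq\int_{U}\big(b(h)^{1/n}+b(w)^{1/n}\big)^{n}d\overline{m}(h).
\end{equation}
Letting \(b(w)\to\ell\), we find that \(b=\ell\) a.e. on \(U\). In particular \(\overline{m}(U)<\infty\), and equality holds throughout \eqref{eq:fibers} whenever \(b(w)=\ell\).

For such \(w\), it follows that \(wD=A_{w}^{-1}W\subseteq U\) modulo null sets. By Fubini's theorem, and since \(\overline{m}(U)\) is finite, \(Uu=U\) modulo null sets for a.e. \(u\in D\). The elements \(u\) with this property form a closed subgroup. It contains the open set \(D\), so it is \(H\). Thus \(U\) is conull. As \(U\) lies in the closed set \(R\overline{W}\), we get \(H=R\overline{W}\), and \(H\) is almost connected.

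Let \(L<H\) be a maximal compact subgroup. The group \(R\) acts freely and properly on the connected \(n\)-manifold \(H/L\), and hence transitively. This identifies \(H/L\), with its invariant metric, with Euclidean space \(\R^{n}\). Let \(\theta\) be the resulting action of \(H\), in which \(R\) acts by translations and \(L\) acts linearly. We have \(H=RL\), and we may take \(\overline{m}\) to be the Haar probability measure on \(L\cong R\backslash H\).

By equality in \eqref{eq:fibers}, for almost all \(\kappa,\kappa'\in L\) the sets \(A_{\kappa'}\) and \(-A_{\kappa}\) are translates of a common convex body, up to null sets. So there is a convex body \(B=-B\) with \(A_{\kappa}=c(\kappa)+B\) modulo null sets for a.e. \(\kappa\). The function \(c\) is bounded and measurable. For a.e. \(\kappa\), up to a null set,
\begin{equation}\label{eq:D}
D=\kappa^{-1}A_{\kappa}^{-1}W=\{\kappa^{-1}t\kappa':\kappa'\in L,\ t\in c(\kappa')-c(\kappa)+2B\}.
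\end{equation}

Let \(c_{0}\) be the average of \(c\) over \(L\), and let \(c_{1}\) be the average of \(\theta(h)0\) over \(h\in D\). Then \eqref{eq:D} gives \(c_{1}=\theta(\kappa)^{-1}(c_{0}-c(\kappa))\), that is, \(c(\kappa)=c_{0}-\theta(\kappa)c_{1}\) for a.e. \(\kappa\). Since \(\theta(t\kappa)c_{1}=t+\theta(\kappa)c_{1}\), this is the asserted form of \(W\).

Substituting the formula for \(c\) into \eqref{eq:D} gives \(D=\{h:\theta(h)c_{1}-c_{1}\in2\,\theta(\kappa)^{-1}B\}\) modulo null sets, for a.e. \(\kappa\). So \(\theta(\kappa)^{-1}B\) is a.e. constant in \(\kappa\). By continuity it equals \(B\) for all \(\kappa\in L\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:eq}]
Assume (2). By \eqref{eq:siegel}, \eqref{eq:incl} and Proposition~\ref{prop:product}, we have \(\iota_{\mu}(Y)=m_{H}(W)\) and \(I_{\mu}(Y)\leq m_{H}(W^{-1}W)\). Together with Theorem~\ref{mthm:ineq}(1) this gives (1). Also (3) implies (2), since there \(W^{-1}W=\{h:h(0)\in2B\}\).

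Assume (1). Since \(n(H)\geq d\), equality holds throughout \eqref{eq:chain}. This forces \(s=k_{1}=1\) and \(n(H)=d\), as well as \(\iota_{\mu}(Y)=m_{H}(W)\) and \(m_{H}(W^{-1}W)=2^{d}m_{H}(W)\). The single-valued factor \(\psi\) pushes \(\mu\) to \(\xi\), by uniqueness of the invariant measure. The two sides of the inclusion \(Y_{x}\subseteq P_{W}(\psi(x))\) have the same finite intensity, so they agree almost everywhere. This proves (2).

Suppose in addition that \(d=1\) or that \(G\) is abelian. Then \(H\) has a closed subgroup isomorphic to \(\R^{d}\), by Fact~\ref{fct:structure} or Remark~\ref{rem:abelian}. The open set \(D=W^{-1}W\) generates \(H\), by Proposition~\ref{prop:internal}(3) and because \(WW^{-1}\subseteq w\langle D\rangle w^{-1}\) for \(w\in W\). So Lemma~\ref{lem:inverse} applies.

Since \(WK=W\), and a convex body differs from all its nontrivial translates, \(\theta(K)\) fixes \(c_{1}\). The kernel of \(\theta\) is compact, so the image \(\Gamma'\) of \(\Gamma\) in \(G\times\theta(H)\) defines a scheme. Compose \(\psi\) with the map \(\Gamma(g,hK)\mapsto\Gamma'(g,\theta(h)c_{1})\), and move the origin of \(\R^{d}\) to \(c_{1}\). The result is a transverse \(G\)-factor as in (3).
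\end{proof}

\end{document}
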